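\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boB}{\mathcal{B}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boH}{\mathcal{H}}
\newcommand{\boL}{\mathcal{L}}
\newcommand{\boN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\title{Sharp rates of convergence in the stadium billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

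\begin{document}
\maketitle

\begin{abstract}
B\'alint and Gou\"ezel proved that the Birkhoff sums of a typical observable in the stadium billiard are asymptotically Gaussian under the normalization $\sqrt{cn\log n}$. We show that the Kolmogorov distance in their theorem is asymptotic to $(8\pi e)^{-1/2}\log\log n/\log n$, and that the distance to the nearest Gaussian law has order exactly $1/\log n$. We also obtain an asymptotic expansion to all logarithmic orders. These facts follow from one estimate: for an $\alpha$-H\"older observable, the law of the sums is within $n^{-\alpha/2+o(1)}$ of a compound Poisson law with Pareto jumps. The exponent $\alpha/2$ is optimal. We also approximate the sums almost surely by the corresponding L\'evy process, and prove a one-sided law of the iterated logarithm.
\end{abstract}

\section*{Introduction}

The stadium billiard is hyperbolic and ergodic \cite{Bun79}. However, an orbit which comes close to the period two trajectories between the straight sides stays near them for a long time, and correlations decay only like $1/n$ \cite{Mar04,CZ05,CZ08,BMT21}. B\'alint and Gou\"ezel \cite{BG06} determined the effect of this on Birkhoff sums. If a H\"older observable of zero mean has a nonzero average $I$ on the period two trajectories, then its sums satisfy a central limit theorem with normalization $\sqrt{cn\log n}$, for an explicit constant $c$. Chazottes and Gou\"ezel \cite{CG07} gave an almost sure central limit theorem in the same setting, and Lima, Matheus and Melbourne \cite{LMM25} recently proved the weak invariance principle. These results are qualitative, and we know of no earlier rate of convergence for the stadium when $I\neq0$.

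Convergence is expected to be slow, as it is for independent variables with similar tails \cite{BoG18}. The closest results in dynamics concern the free flight of the infinite horizon Lorentz gas \cite{SV07}. For this model P\`ene and Terhesiu \cite{PT21} found sharp error terms in the local limit theorem, and B\'alint and Terhesiu \cite{BT24} proved a generalized law of the iterated logarithm. The stadium has an additional difficulty. A long series of bounces is always followed by another one of comparable length, so the tail that matters is that of a whole cluster of such series.

We find the exact speed of convergence in the theorem of \cite{BG06}. We also identify its source: up to a polynomially small error, the sums behave like a L\'evy process whose jumps have the sign of $I$ and the tail $cx^{-2}$. All logarithmic corrections can be read off from this process, and they depend on the observable only through two numbers.

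The proof has an abstract part and a geometric part. The abstract part reduces the characteristic function of Birkhoff sums in a hyperbolic Young tower to a single integral over the basis. It uses the operator renewal theory of Sarig and Gou\"ezel \cite{Sar02,Gou04}, which was applied to Berry--Esseen estimates with square integrable return times in \cite{Gou05}. We combine it with a truncation of the return time, an idea found in \cite{MT14}. We do not collapse stable manifolds, since the sliding trajectories make this awkward. Instead we use a space of distributions along them, in the spirit of \cite{Dem10,GL20}.

The geometric part expands the integral. That successive return times resemble a multiplicative random walk was observed in \cite{BG06}, where the asymptotic mean of a cluster is computed. We approximate the whole law of a cluster, with a relative error which is almost the inverse of its size. We then conclude with a telescoping identity modelled on Goldie's formula for the tail of a perpetuity \cite{Gol91}.

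Section~1 states the results, and Section~2 lists the known facts about the stadium that we use. Section~3 contains the abstract part and Section~4 the geometric part. They are combined in Section~5.

\section{Results}

The table is bounded by two semicircles of radius $1$ and two horizontal segments of length $\ell>0$. Let $T_0:X_0\to X_0$ be the billiard map. We use the coordinates $(r,\theta)$, arclength and angle with the normal. The invariant probability is $\dd\mu_0=\cos\theta\dd r\dd\theta/(4\pi+4\ell)$.

Let $0<\alpha\leq1$. We call $f:X_0\to\R$ an \emph{$\alpha$-observable} if $\int f\dd\mu_0=0$ and $f$ is $\alpha$-H\"older above each of the four pieces of the boundary. Put $S_nf=\sum_{k<n}f\circ T_0^k$ and
\[
I=\frac1{2\ell}\int_{\text{segments}}f(r,0)\dd r,\qquad
c=\frac{4+3\log3}{4-3\log3}\cdot\frac{\ell^2I^2}{4(\pi+\ell)},\qquad
b_n=\sqrt{cn\log n}.
\]
The main theorem of \cite{BG06} says that $\mu_0(S_nf\leq xb_n)$ tends to the normal distribution function $\Phi(x)$ when $I\neq0$. Replacing $f$ by $-f$ if necessary, we assume $I>0$.

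For $\kappa>0$, let $(Z_s)_{s\geq0}$ be the centered compound Poisson process whose jumps have intensity $2cx^{-3}1_{x>\kappa}\dd x$. Write $\psi(y)=e^{iy}-1-iy$. Then $Ee^{itZ_s}=e^{s\Psi(t)}$, where
\begin{equation}\label{Psi}
\Psi(t)=2c\int_\kappa^\infty\psi(tx)\frac{\dd x}{x^3}
=ct^2\Bigl(\log(-i\kappa t)+\gamma_E-\frac32\Bigr)+O(|t|^3).
\end{equation}
Here $\log$ is the principal branch and $\gamma_E$ is Euler's constant. This is the series of the exponential integral $E_3$, and the remainder is an entire function of $t$.

\begin{thm}\label{main}
Let $f$ be an $\alpha$-observable with $I>0$. There exists $\kappa>0$ such that, for every $\delta<\alpha/2$,
\begin{equation}\label{maineq}
\sup_{x\in\R}\bigl|\mu_0(S_nf\leq x)-P(Z_n\leq x)\bigr|=O(n^{-\delta}).
\end{equation}
For each $\alpha\in(0,1]$ there is an $\alpha$-observable for which \eqref{maineq} fails for every $\delta>\alpha/2$.
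\end{thm}

In the rest of this section, $f$ and $\kappa$ are as in the first assertion of the theorem. For large $n$, define $L_n>1$ and $B_n$ by
\[
L_n-\log L_n=\log(cn/\kappa^2)+3-2\gamma_E,\qquad B_n=\sqrt{cnL_n}.
\]
Thus $L_n=\log n+\log\log n+O(1)$. A normalization of this type appears in the physics literature on the Lorentz gas \cite{ZP18}. Define functions, independent of $f$ and $\ell$, by
\[
Q_j(x)=\frac{i}{2\pi\, j!}\int_\R e^{-ixy-y^2/2}\,y^{2j-1}\bigl(\log(-iy)\bigr)^j\dd y\qquad(j\geq1).
\]

\begin{cor}\label{expansion}
For every $m\geq0$, uniformly in $x$,
\[
\mu_0(S_nf\leq xB_n)=\Phi(x)+\sum_{j=1}^m\frac{Q_j(x)}{L_n^j}+O\bigl((\log n)^{-m-1}\bigr).
\]
\end{cor}

We will use Esseen's inequalities \cite[Chapters III and V]{Pet75}. Let $G_1$ be a distribution function, and let $G_2$ have bounded variation and the same limits at $\pm\infty$. Denote Fourier--Stieltjes transforms by hats. Then, for $t_0>0$,
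\begin{equation}\label{esseen}
\sup|G_1-G_2|\leq C\int_{-t_0}^{t_0}\frac{|\hat G_1-\hat G_2|}{|t|}\dd t+C\sup_{|x-x'|\leq1/t_0}|G_2(x)-G_2(x')|.
\end{equation}
If $G_2$ is a distribution function, the last supremum is at most $Ct_0^{-1}\int_{-t_0}^{t_0}|\hat G_2|$.

\begin{proof}[Proof of Corollary~\ref{expansion}]
By Theorem~\ref{main} we may replace $S_nf$ by $Z_n$. Put $z=y^2\log(-iy)/L_n$. By \eqref{Psi} and the choice of $L_n$,
\[
n\Psi(y/B_n)=-y^2/2+z+O(n^{-1/2}|y|^3).
\]
For $|y|\leq n^{1/10}$ and large $n$, we have $|z|\leq1+y^2/4$. Hence
\[
\Bigl|e^{n\Psi(y/B_n)}-e^{-y^2/2}\sum_{j=0}^m\frac{z^j}{j!}\Bigr|\leq C\bigl(|z|^{m+1}+n^{-1/2}|y|^3\bigr)e^{-y^2/4}.
\]
The subtracted term is the transform of $\Phi+\sum_jQ_jL_n^{-j}$. Each $Q_j$ vanishes at infinity. Each $Q_j'$ is bounded and integrable, since its transform lies in $L^1\cap H^1$. Now apply \eqref{esseen} with $t_0=n^{1/10}$.
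\end{proof}

\begin{cor}\label{rates}
We have
\[
\sup_x\bigl|\mu_0(S_nf\leq x\sqrt{cn\log n})-\Phi(x)\bigr|=\frac1{\sqrt{8\pi e}}\,\frac{\log\log n}{\log n}+O\Bigl(\frac1{\log n}\Bigr).
\]
For large $n$, the Kolmogorov distance from the law of $S_nf$ to the set of all Gaussian laws lies between $C^{-1}/\log n$ and $C/\log n$.
\end{cor}

\begin{proof}
We have $b_n/B_n=1-\frac{\log\log n}{2\log n}+O(1/\log n)$ and $\sup|x\Phi'(x)|=(2\pi e)^{-1/2}$. So the first assertion and the upper bound follow from Corollary~\ref{expansion} with $m=0$.

If the lower bound fails, then along a subsequence $\Phi(s_nx+m_n)=\Phi(x)+Q_1(x)/L_n+o(1/L_n)$ uniformly in $x$, for some $s_n$ and $m_n$. Taking $x=0$ and $x=1$ shows that $m_n$ and $s_n-1$ are $O(1/L_n)$. By Taylor's formula, $Q_1$ is then a linear combination of $\Phi'$ and $x\Phi'$. This is impossible, because the Fourier transform of $Q_1$ is not differentiable at $0$.
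\end{proof}

The same estimates give a local limit theorem with no arithmetic assumption on $f$.

\begin{prop}\label{local}
If $h_n\to\infty$ and $h_n=o(b_n)$, then
\[
\sup_x\Bigl|\frac{b_n}{h_n}\,\mu_0(x\leq S_nf\leq x+h_n)-\Phi'(x/b_n)\Bigr|\to0.
\]
\end{prop}

The process $Z$ also describes individual orbits. Its jumps are instantaneous, while the billiard needs time to perform them. The next statement therefore allows a larger error near the large jumps.

\begin{thm}\label{asip}
There exist $\eta>0$ and an extension of the probability space $(X_0,\mu_0)$ carrying a copy of $Z$ such that, almost surely,
\[
|S_nf-Z_n|=O\Bigl(n^{1/2-\eta}+\sup_{|s-n|\leq n^{1-3\eta}}|Z_s-Z_n|\Bigr).
\]
In particular, almost surely, $|S_nf-Z_n|=O(n^{1/2-\eta})$ outside a set of integers which has $O(m^{1-\eta/2})$ elements below $m$.
\end{thm}

The processes $(Z_{ns}/b_n)_{s\geq0}$ converge to Brownian motion. Hence Theorem~\ref{asip} implies the weak invariance principle of \cite{LMM25} for our observables. Its proof also gives the following result.

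\begin{thm}\label{lil}
Let $a_n=\sqrt{2cn\log n\log\log n}$. For almost every $x$,
\[
\limsup_{n\to\infty}\frac{S_nf(x)}{a_n}=+\infty,\qquad
\liminf_{\substack{n\to\infty\\ T_0^nx\text{ on a semicircle}}}\frac{S_nf(x)}{a_n}=-1.
\]
If $f(r,0)\geq0$ on the segments, the restriction on $n$ can be dropped.
\end{thm}

We do not decide the endpoint $\delta=\alpha/2$ in Theorem~\ref{main}, we do not optimize $\eta$, and we do not treat the billiard flow. Throughout, $C$ is a constant whose value may change.

\section{Background material on the induced map}

\subsection{Coordinates}

As in \cite{BG06}, let $X$ be the set of collisions with a semicircle such that the previous collision is not with the same semicircle. Let $T=T_0^{\phi_+}$ be the first return map to $X$, and let $\mu$ be the normalized restriction of $\mu_0$.

A point of $X$ corresponds to an entrance into a half-disc through its vertical diameter. Let $\vartheta\in(0,\pi/2]$ be the angle between the incoming line and the vertical. Let $u\in(-1,1)$ be the height of the entrance point, counted positively in the vertical direction of motion. Put $\xi=\frac\ell2\cot\vartheta$. The pair $(u,\xi)$ determines the point up to the four symmetries of the table. On each of the four copies, $\cos\theta\dd r\dd\theta$ becomes $\sin\vartheta\dd u\dd\vartheta$. Hence $\mu_0(X)=2/(\pi+\ell)$. Under $\mu$, the variable $u$ is uniform and independent of $\xi$, and
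\begin{equation}\label{lawxi}
\mu(\xi>x)=1-\frac{2x}{\sqrt{\ell^2+4x^2}}.
\end{equation}
So $\xi$ has density $\frac{\ell^2}4x^{-3}+O(x^{-5})$.

During one step of $T$, the particle makes $N\geq1$ collisions with a semicircle and then crosses the rectangle. The number of bounces in this crossing differs from $\xi\circ T$ by at most $1$. Successive collisions with a semicircle are $\pi-2|\theta|$ apart, and the first one is within this distance of an endpoint. Therefore
\begin{equation}\label{slide}
\mu(N>m)\leq Cm^{-3},\qquad N\leq C/\operatorname{dist}(r,\text{endpoints of the semicircle}).
\end{equation}
Running a visit to a half-disc backwards defines a $\mu$-preserving involution $\iota$ of $X$, with
\begin{equation}\label{reverse}
\iota\circ T=T^{-1}\circ\iota,\qquad N\circ\iota=N,\qquad\xi\circ\iota=\xi\circ T.
\end{equation}

In a crossing with parameter $\xi$, the collisions have $|\theta|=O(1/\xi)$, and on each segment they form a progression of step $2\ell/\xi$. Comparing Riemann sums with integrals, we get
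\begin{equation}\label{riemann}
\Bigl|\sum_{j<\phi_+}f\circ T_0^j-I\,\xi\circ T\Bigr|\leq C\bigl(N+(\xi\circ T)^{1-\alpha}\bigr)\quad\text{on }X.
\end{equation}

\subsection{The Young tower}

The map $T$ has a hyperbolic Young tower with exponential tails \cite{You98,Che99,Mar04,CZ05}; see also \cite[Sections 2.2 and 5.2]{BG06}. We code the natural extension of its basis by a shift, and the result then reads as follows.

There are a countable set $\mathcal A$, a probability $\nu$ on $\Omega=\boA^\Z$ invariant under the shift $F$, a map $\pi:\Omega\to X$, positive integers $\sigma(\omega)$ and $\phi(\omega)$ depending only on $\omega_0$, and $\rho<1$, with the following properties. We write $[a]=\{\omega_0=a\}$, $\bar\sigma=\int\sigma\dd\nu$ and $\bar\phi=\int\phi\dd\nu$.
\begin{enumerate}
\item[(Y1)] $\pi\circ F=T^\sigma\circ\pi$, $\phi=\sum_{k<\sigma}\phi_+\circ T^k\circ\pi$, and $\nu(\sigma>k)\leq C\rho^k$.
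\item[(Y2)] For measurable $v\geq0$,
\[
\int\sum_{k<\sigma}v\circ T^k\circ\pi\dd\nu=\bar\sigma\int v\dd\mu,\qquad
\int\sum_{j<\phi}v\circ T_0^j\circ\pi\dd\nu=\bar\phi\int v\dd\mu_0.
\]
In particular $\bar\sigma=\bar\phi\,\mu_0(X)$.
\item[(Y3)] Let $p(ax)$ be the conditional probability that $\omega_{-1}=a$, given $(\omega_i)_{i\geq0}=x$. If $x$ and $x'$ share their first $k\geq0$ symbols, then $|\log p(ax)-\log p(ax')|\leq C\rho^k$.
\item[(Y4)] If $\omega_i=\omega'_i$ for $|i|\leq k$, and $0\leq j<\phi(\omega)$, then $T_0^j\pi\omega$ and $T_0^j\pi\omega'$ lie above the same piece of the boundary, at distance at most $C\rho^k$.
\end{enumerate}

By (Y3), the one-sided shift is a Gibbs--Markov map with full branches. Its spectral gap \cite{AD01} gives, after increasing $\rho$,
\begin{equation}\label{psimix}
|\nu(A\cap B)-\nu(A)\nu(B)|\leq C\rho^k\nu(A)\nu(B)
\end{equation}
whenever $k\geq0$, $A$ depends on $(\omega_i)_{i\leq0}$, and $B$ depends on $(\omega_i)_{i>k}$.

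On $\Omega$ we set $\xi_k=\xi\circ T^k\circ\pi$ and
\[
g=\sum_{j<\phi}f\circ T_0^j\circ\pi,\qquad
\Xi=\sum_{k=1}^\sigma\xi_k,\qquad
\boN=\sum_{k<\sigma}N\circ T^k\circ\pi,\qquad
R=\boN+\sum_{k=1}^\sigma\xi_k^{1-\alpha}.
\]
By \eqref{riemann},
\begin{equation}\label{gXi}
|g-I\Xi|\leq CR,\qquad|\phi-\Xi|\leq2\boN,\qquad|g|+\Xi\leq C\phi.
\end{equation}
If $v\in L^s(\mu)$, then $\max_{0\leq k\leq\sigma}|v|\circ T^k\circ\pi\in L^s(\nu)$ by (Y2). Since $\sigma$ has all moments, H\"older's inequality gives
\begin{equation}\label{moments}
\Xi,\phi\in L^s\ \ (s<2),\qquad\boN\in L^s\ \ (s<3),\qquad R\in L^s\ \text{ for some }s>2.
\end{equation}

\subsection{Growth of unstable curves}

A \emph{beam} is a smooth arc contained in $T^k\{\xi=x\}$ for some $k\geq0$ and $x>0$. It is thus the image of a family of parallel rays. We need the following facts about such curves; see \cite{Che99,Mar04,CZ05}, \cite[Chapter 8]{CM06} and \cite{CZ07}.

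Beams are unstable curves of bounded curvature. In particular they are graphs over $r$. By the defocusing mechanism, after each collision with a semicircle a beam focuses within distance $1$.

Let $m_W$ be the length measure of a beam $W$ in the $p$-metric $\cos\theta\,|{\rm d}r|$. The growth lemma states that the points $x\in W$ for which $T^kx$ is within $\epsilon$ of an end of its component of $T^kW$ have $m_W$-measure at most $C\epsilon$. The distortion of $T^k$ on each component is bounded. The constants do not depend on $W$ or $k$. Dividing by $\epsilon$ and letting $\epsilon\to0$, we obtain the form that we will use: there are countably many beams $W_i\subset T^kW$ and numbers $d_i\geq0$ with
\begin{equation}\label{growth}
T^k_*m_W\leq\sum_id_i\,m_{W_i},\qquad\sum_id_i\leq C.
\end{equation}

\section{Characteristic functions in Young towers}

\subsection{The result}

This section does not use the billiard. Let $(\Omega,\nu,F)$ satisfy (Y3). Let $\phi\geq1$ be an integer valued function of $\omega_0$ which lies in $L^s$ for all $s<2$. Consider the tower $\{(\omega,j):0\leq j<\phi(\omega)\}$, with its usual map and the probability $\nu\times\text{counting}/\bar\phi$. Let $f$ be a bounded real function of zero mean on the tower, such that $|f(\omega,j)-f(\omega',j)|\leq C\rho^k$ when $\omega_i=\omega_i'$ for $|i|\leq k$. By (Y4), an $\alpha$-observable lifts to such a function once $\rho$ is replaced by $\rho^\alpha$, and we make this replacement from now on.

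Put $g_j=\sum_{i<j}f(\cdot,i)$, $g=g_\phi$ and $U_n=\sum_{k<n}g\circ F^k$.

\begin{thm}\label{tower}
The series $\Gamma=\sum_{k\geq1}\int g\cdot g\circ F^k\dd\nu$ converges. Define
\[
\Lambda(t)=\frac1{\bar\phi}\Bigl(\int\psi(tg)\dd\nu-\Gamma t^2\Bigr).
\]
Assume that $\Re\Lambda(t)\leq-2c_1t^2$ and $|\Im\Lambda(t)|\leq|\Re\Lambda(t)|$ for some $c_1>0$ and all small $t$. Then for every $\epsilon\in(0,1/40]$ there exist $t_0>0$ and $C$ such that, for $|t|\leq t_0$ and $n\geq1$,
\[
\bigl|Ee^{itS_nf}-e^{n\Lambda(t)}\bigr|+\Bigl|\int e^{itU_n}\dd\nu-e^{n\bar\phi\Lambda(t)}\Bigr|
\leq C\bigl(|t|^{1-\epsilon}+n|t|^{3-2\epsilon}\bigr)e^{-c_1nt^2}+Cn^{-0.55}.
\]
\end{thm}

\subsection{The functional space and the transfer operators}

Let $\tau=\rho^{\epsilon/2}$. Write $\omega=(y,x)$, with past $y=(\omega_i)_{i<0}\in\Omega^-$ and future $x=(\omega_i)_{i\geq0}\in\Omega^+$. On $\Omega^\pm$ we use the distance $\tau^k$, where $k$ is the number of consecutive common symbols counted from the origin. Let $\boC$ be the Banach algebra of Lipschitz functions on $\Omega^-$. Let $\boB$ be the Banach space of Lipschitz maps from $\Omega^+$ to the dual $\boC^*$.

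For $h:\Omega\to\mathbb C$ and $a\in\boA$, let $\|h\|_a$ be the least $A$ such that, on $[a]$, we have $|h|\leq A$, and $|h(\omega)-h(\omega')|\leq A\tau^{2k}$ whenever $\omega_i=\omega_i'$ for $|i|\leq k$. For $v\in\boB$ and $\zeta\in\boC$, define
\[
(\boL[h]v)(x)(\zeta)=\sum_ap(ax)\;v(ax)\bigl(y\mapsto h(y,ax)\,\zeta(ya)\bigr),\qquad
\ee(v)=\int v(x)(1)\dd\nu.
\]
Put $\boL=\boL[1]$, and let $d$ be the greatest common divisor of the values of $\phi$.

\begin{lem}\label{space}
\begin{enumerate}
\item $\|\boL[h]\|\leq C\sum_a\nu[a]\,\|h\|_a$.
\item There is $v_0\in\boB$ such that $\boL^k$ converges exponentially fast in norm to $v\mapsto\ee(v)v_0$. For functions $h_j$ for which the sum in (1) is finite,
\[
\ee\bigl(\boL[h_k]\cdots\boL[h_0]v_0\bigr)=\int\prod_{j=0}^kh_j\circ F^j\dd\nu.
\]
\item The operator $1-\boL[z^\phi]$ is invertible if $|z|\leq1$ and $z^d\neq1$.
\end{enumerate}
\end{lem}

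\begin{proof}
The double difference $h(y,ax)-h(y',ax)-h(y,ax')+h(y',ax')$ is bounded by
\[
2\|h\|_a\min\bigl(\operatorname{dist}(y,y'),\operatorname{dist}(x,x')\bigr)^2\leq2\|h\|_a\operatorname{dist}(y,y')\operatorname{dist}(x,x').
\]
So $x\mapsto h(\cdot,ax)$ is a Lipschitz map into $\boC$, of norm at most $C\|h\|_a$. By (Y3), $x\mapsto p(ax)$ has Lipschitz norm at most $C\nu[a]$. This proves (1).

Let $\Pi v(x)=v(x)(1)$, and fix $y_0\in\Omega^-$. The operator $\Pi$ maps $\boB$ onto the Lipschitz functions on $\Omega^+$, and multiplication by $\delta_{y_0}$ is a bounded right inverse. We have $\Pi\boL[z^\phi]=P_z\Pi$, where $P_z$ is the transfer operator of the one-sided shift with the additional weight $z^\phi$.

For a word $\underline a$ of length $k$, the function $y\mapsto\zeta(y\underline a)$ is within $2\tau^k\|\zeta\|$ of a constant in $\boC$. Together with bounded distortion, this shows that $\boL[z^\phi]^k$ has norm $O(\tau^k)$ on $\ker\Pi$ when $|z|\leq1$. Thus $\boL[z^\phi]$ is block triangular. Outside the closed disc of radius $\tau$ it has the same spectrum as $P_z$, with the same multiplicities. Now $P_1$ has a simple eigenvalue $1$ and a spectral gap \cite{AD01}. Moreover $1-P_z$ is invertible for $|z|\leq1$, $z^d\neq1$: this is the aperiodicity property of \cite{Sar02,Gou04}, applied to $\phi/d$. We obtain (3) and the first part of (2).

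Finally, replace $v_0$ by $\boL^m\delta_{y_0}$ in the left side of the identity in (2). The result is the right side, with the coordinates of $\omega$ below $-m$ overwritten by $y_0$. Let $m\to\infty$. Dominated convergence applies by \eqref{psimix}.
\end{proof}

On $[a]$, the function $g_j$ is $O(\phi)$. It changes by $O(\phi\rho^k)$ when the coordinates outside $[-k,k]$ are modified. Since $\min(1,y)\leq y^s$ for $0\leq s\leq1$, we get, for $\epsilon\leq s\leq1$,
\begin{equation}\label{mult}
\|g\|_a\leq C\phi,\qquad\|e^{itg_j}-1\|_a\leq C(|t|\phi)^s,\qquad\|\psi(tg)\|_a\leq C(|t|\phi)^{2-\epsilon}.
\end{equation}
The middle bound also holds for $g-g_j$.

\subsection{Estimates on the basis}

By \eqref{mult}, $\boL_t:=\boL[e^{itg}]=\boL+it\boL[g]+O(|t|^{2-\epsilon})$. Let $\lambda(t)$ be its eigenvalue near $1$, with eigenvector $v_t$ normalized by $\ee(v_t)=1$. Both depend analytically on the operator. As $\ee(\boL[g]v_0)=\int g\dd\nu=0$,
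\[
v_t=v_0+it\sum_{k\geq0}\boL^k\boL[g]v_0+O(|t|^{2-\epsilon}).
\]
This series converges exponentially, and so does $\Gamma$. Therefore
\begin{equation}\label{lambda}
\lambda(t)=\ee(\boL_tv_0)+\ee\bigl((\boL_t-\boL)(v_t-v_0)\bigr)=1+\bar\phi\Lambda(t)+O(|t|^{3-\epsilon}).
\end{equation}
Also $\Lambda(t)=O(|t|^{2-\epsilon})$. Up to an error exponentially small in $n$, we have $\int e^{itU_n}\dd\nu=\ee(\boL_t^nv_0)=\lambda(t)^n(1+O(t))$. This proves the part of Theorem~\ref{tower} that concerns $U_n$.

\subsection{From the basis to the tower}

We may assume that $n$ is large. Let $M=n^{4/5}$. By invariance, the probability of visiting a column of height $\phi>M$ between the times $0$ and $n$ is at most
\[
\int_{\phi>M}\phi\dd\nu+n\,\nu(\phi>M)=O(n^{-0.55}).
\]
Any other orbit consists of the end of a column, some complete columns, and the beginning of a column. Define
\[
h=1_{\phi\leq M}\,z^\phi e^{itg},\qquad
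h^-=1_{\phi\leq M}\sum_{j<\phi}z^{\phi-j}e^{it(g-g_j)},\qquad
h^+=1_{\phi\leq M}\sum_{j<\phi}z^je^{itg_j}.
\]
By Lemma~\ref{space}, $Ee^{itS_nf}=G_n+O(n^{-0.55})$, where $G_n$ is the coefficient of $z^n$ in
\[
G(z)=\bar\phi^{-1}\,\ee\bigl(\boL[h^+](1-\boL[h])^{-1}\boL[h^-]v_0\bigr).
\]

We work in the disc $|z|\leq e^{1/M}$, where $|z^j|\leq e$ for $j\leq M$. There the operators $\boL[h^\pm]$ are uniformly bounded, by \eqref{mult}. Moreover $\boL[h]=\boL[\tilde z^\phi]+O(|t|+1/M)$, where $\tilde z$ is the point of the closed unit disc nearest to $z$. By Lemma~\ref{space}(3) and compactness, $(1-\boL[h])^{-1}$ is uniformly bounded outside any fixed neighborhood of the $d$-th roots of unity, provided $t_0$ is small and $n$ is large.

Near such a root $\varsigma$, write $z=\varsigma e^w$, with $|w|\leq w_0$ and $\Re w\leq1/M$. The function $h$ does not depend on $\varsigma$. Put $\varrho=|w|+|t|+1/M$. By \eqref{mult},
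\begin{equation}\label{near}
\begin{gathered}
\boL[h]=\boL+O(\varrho),\qquad\partial_w\boL[h]=\boL[\phi]+O(\varrho^{1-\epsilon}),\\
\boL[h^\pm]=1_{\varsigma=1}\,\boL[\phi]+O(\varrho^{1-\epsilon}).
\end{gathered}
\end{equation}
The last estimate uses $\sum_{j<\phi}\varsigma^j=0$ for $\varsigma\neq1$.

For small $w_0$, the operator $\boL[h]$ thus has a simple eigenvalue $\lambda(w,t)$ near $1$. Up to a bounded holomorphic term, $(1-\boL[h])^{-1}$ is the corresponding eigenprojection divided by $1-\lambda(w,t)$. By \eqref{near}, $\partial_w\lambda=\bar\phi+O(\varrho^{1-\epsilon})$. By \eqref{mult} with $s=\epsilon$,
\[
|\lambda(0,t)-\lambda(t)|\leq C\int_{\phi>M}\phi^\epsilon\dd\nu\leq CM^{-2+2\epsilon}\leq Cn^{-1.55}.
\]
With \eqref{lambda}, this gives
\begin{equation}\label{pole}
\lambda(w,t)-1=\bar\phi\bigl(\Lambda(t)+w\bigr)+O\bigl(|w|\varrho^{1-\epsilon}+|t|^{3-\epsilon}+n^{-1.55}\bigr).
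\end{equation}

Suppose first that $n^{-0.45}\leq|t|\leq t_0$, and restrict to $\Re w\leq n^{-0.95}$. The number $-\Lambda(t)$ lies in the sector $|\arg|\leq\pi/4$ and has modulus at least $2c_1n^{-0.9}$. Hence $|\Lambda+w|\geq(|\Lambda|+|w|)/C$. If $w_0$ and $t_0$ are small, \eqref{pole} gives $|1-\lambda|\geq t^2/C$. So $G$ is holomorphic and $O(n)$ for $|z|\leq\exp(n^{-0.95})$. Both $G_n$ and $e^{n\Lambda(t)}$ are then smaller than any power of $1/n$.

Suppose now that $|t|\leq n^{-0.45}$. Then $|t|^{2-\epsilon}=o(1/M)$. By \eqref{pole}, $|1-\lambda|\geq|w|/C$ for $|w|\geq1/(2M)$. By Rouch\'e's theorem, $1-\lambda(\cdot,t)$ has exactly one zero $w(t)$ in $|w|<1/(2M)$. Using \eqref{pole} twice,
\[
w(t)=-\Lambda(t)+O\bigl(|t|^{2-\epsilon}(|t|+1/M)^{1-\epsilon}+n^{-1.55}\bigr)
=-\Lambda(t)+O\bigl(|t|^{3-2\epsilon}+n^{-1.55}\bigr).
\]
Move the contour in Cauchy's formula for $G_n$ to the circle $|z|=e^{1/M}$, on which $G=O(M)$. We cross the poles $\varsigma e^{w(t)}$. Their residues are given by \eqref{near}, and only $\varsigma=1$ has a main term. We obtain
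\[
G_n=e^{-nw(t)}\Bigl(1+O\bigl((|t|+1/M)^{1-\epsilon}\bigr)\Bigr)+O(Me^{-n/M}).
\]
Since $\Re\Lambda\leq-2c_1t^2$, this completes the proof of Theorem~\ref{tower}. \qed

\section{Expansion of the integral in the stadium billiard}

We return to the stadium, where we have to expand $\int\psi(tg)\dd\nu$. The main term comes from $\Xi$.

\begin{prop}\label{integral}
There is a real number $c_2$ such that, for every $q\in(1,2)$, as $t\to0$,
\[
\frac1{\bar\phi}\int\psi(t\Xi)\dd\nu=\frac{4+3\log3}{4-3\log3}\cdot\frac{\ell^2}{4(\pi+\ell)}\;t^2\log(-it)+c_2t^2+O(|t|^{1+q}).
\]
Moreover $\int\boN\phi^q\dd\nu<\infty$.
\end{prop}

In this section $q\in(1,2)$ is fixed, and $x_*$ is a large constant depending on $q$.

\subsection{Geometry of $T$ near the bouncing trajectories}

Let $V(u)=\max(1-2u,\,4u-1)$. If $u$ is uniform on $(-1,1)$, then $V$ is uniform on $(1/3,3)$. The strictly convex function $s\mapsto EV^{-s}$ equals $1$ at $s=0$ and $s=2$. Hence
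\begin{equation}\label{V}
EV^{-s}<1\quad(0<s<2),\qquad EV^{-1}=\tfrac34\log3.
\end{equation}

From now on, a \emph{graph} is a $C^1$ curve $\xi=w(u)$ over a subinterval of $(-1,1)$, with $|w'|\leq1$, whose \emph{level} $\sup w$ is at least $x_*/4$. It is \emph{full} if the interval is $(-1,1)$. Every graph extends to a full one, with level larger by at most $2$. We write $E_Wv=\frac12\int_Wv\dd u$.

\begin{lem}\label{step}
Let $W$ be a full graph of level $x\geq x_*$. Then $TW$ consists of full graphs $W_i$ and at most four other graphs $W_j'$, all with levels in $[x/4,4x]$. Let $x_i$ be the level of $W_i$, and let $p_i$ be the $E_W$-probability of $T^{-1}W_i$. Then $\sum p_i=1-O(1/x)$, and $x_i=x/V(u)+O(1)$ on $T^{-1}W_i$. For every function $v$,
\[
\Bigl|E_W(v\circ T)-\sum_ip_iE_{W_i}v\Bigr|\leq\frac Cx\Bigl(\sum_ip_iE_{W_i}|v|+\sum_jE_{W'_j}|v|\Bigr).
\]
The constants do not depend on $x_*$.
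\end{lem}

\begin{proof}
By symmetry, the particle enters the right half-disc while moving upwards. Measure angles clockwise from the upward vertical, and define $\beta$ by $\sin\beta=u\sin\vartheta$. The first collision is at polar angle $\vartheta-\beta$, and $|\theta|=|\beta|$. In a full disc, each reflection adds $\pi-2\beta$ both to the direction of motion and to the polar angle of the collision. The next two collisions would thus be at $\pi+\vartheta-3\beta$ and $2\pi+\vartheta-5\beta$.

So, for small $\vartheta$, we have $N=1$ if $\beta<\vartheta/3$ and $N=2$ if $\beta>\vartheta/3$. The outgoing line makes the angle $\vartheta'=\vartheta-2\beta$ with the vertical in the first case, and $\vartheta'=4\beta-\vartheta$ in the second. By conservation of angular momentum, it meets the diameter at the signed height $u'=\pm\sin\beta/\sin\vartheta'$. Unfolding the rectangle, we find that $T(u,\xi)=(\tilde u,\tilde\xi)$ with
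\[
\tilde\xi=\tfrac\ell2\cot\vartheta',\qquad\tilde u=u'+2\tilde\xi\pmod2.
\]

On each branch, $\vartheta'/\vartheta$ and $u'$ are smooth functions of $(u,1/\xi)$ up to $1/\xi=0$, where $\vartheta'/\vartheta=V(u)$. The graph $W$ changes branch once, at $u=1/3+O(x^{-2})$. On each branch, let $V$ stand for the corresponding affine function. Along $W$ we then have
\[
\tilde\xi=\frac x{V(u)}+O(1),\qquad
\frac{{\rm d}\tilde\xi}{{\rm d}u}=x\Bigl(\frac1V\Bigr)'(u)+O(1),\qquad
\frac{{\rm d}\tilde u}{{\rm d}u}=2\frac{{\rm d}\tilde\xi}{{\rm d}u}+O(1).
\]
Since $(1/V)'$ is bounded away from $0$, the image has slope $1/2+O(1/x)$. Cut each branch where the lift of $\tilde u$ is an odd integer. All pieces are mapped onto full graphs, except the two extreme pieces of each branch. Each piece has length $O(1/x)$. On it, $|{\rm d}\tilde u/{\rm d}u|$ is comparable to $x$, and constant up to a factor $1+O(1/x)$. The lemma follows.
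\end{proof}

We record three related facts.
\begin{itemize}
\item On a graph of level $x$, the collision point has polar angle $\vartheta-\beta$. Differentiating shows that $m_W$ is comparable to $\dd u/x$.
\item We have $\xi\circ T\geq\xi/4$ when $\xi\geq x_*$. By \eqref{reverse}, it follows that $\xi\circ T\leq4\max(\xi,x_*)$ everywhere.
\item A beam that meets $\{\xi\geq x_*\}$ is a graph. This is clear for $\{\xi=x\}$. For its images, the last focusing point lies, after unfolding, at horizontal distance $\ell+O(1/\xi)$ from the diameter being entered. Hence ${\rm d}\xi/{\rm d}u=1/2+O(1/\xi)$.
\end{itemize}

\subsection{Upper bounds}

\begin{lem}\label{apriori}
Let $0<p<1$. If a beam $W$ is a graph of level $x$, then for all $k\geq0$,
\[
E_W(\xi^q\circ T^k)\leq Cx^q,\qquad E_W(N^p\circ T^k)\leq Cx.
\]
If $W$ is full, then also $E_W(N^p\circ T^k)\leq C(k+1)$.
\end{lem}

\begin{proof}
Let $v_k=\xi^q\circ T^k\prod_{j=0}^k1_{\xi\circ T^j\geq x_*}$. We claim that $E_Wv_k\leq\lambda_0^kx^q$ for some $\lambda_0<1$ and all full graphs, whether or not they are beams. This is clear if $k=0$ or $x<x_*$. Otherwise apply Lemma~\ref{step} to $v_{k-1}$, and extend the $W_j'$ to full graphs. By induction,
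\[
E_Wv_k\leq\lambda_0^{k-1}x^q\,(EV^{-q}+C/x_*).
\]
By \eqref{V}, the claim follows if $x_*$ is large.

Now let $W$ be a beam. Split $E_W(\xi^q\circ T^k)$ according to the last time $j\leq k$ at which $\xi\circ T^j<x_*$. If there is no such time, the contribution is $O(x^q)$ by the claim. If $j=k$, it is $O(1)$. If $j<k$, then $\xi\circ T^{j+1}\in[x_*,4x_*]$. Use $\dd u\leq Cx\dd m_W$, and apply \eqref{growth} at time $j+1$. The beams that matter are graphs of bounded level, so by the claim the contribution is at most $Cx\lambda_0^{k-j}$. Summing over $j$ proves the first bound.

By \eqref{slide}, $\int N^p\dd m_{W'}\leq C$ for every beam $W'$. So the second bound follows from \eqref{growth}.

The third bound follows from the second if $x<x_*$, and from $N\leq2$ if $k=0$. Otherwise Lemma~\ref{step} and the second bound give
\[
E_W(N^p\circ T^k)\leq\sum_ip_iE_{W_i}(N^p\circ T^{k-1})+C,
\]
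and we conclude by induction.
\end{proof}

We can now prove the last assertion of Proposition~\ref{integral}, which separates sliding from bouncing. For every $q'<2$ and $p<1$,
\begin{equation}\label{joint}
\int\xi^{q'}\,N^p\circ T^j\dd\mu\leq C(1+|j|)\qquad(j\in\Z).
\end{equation}
For $j\geq0$, this follows by applying the third bound of Lemma~\ref{apriori} on the curves $\{\xi=x\}$ with $x\geq x_*$, and using $N\in L^1$ on $\{\xi<x_*\}$. By \eqref{reverse}, the integral is unchanged when $j$ is replaced by $-j-1$, which handles $j<0$.

Let $s=p^2+2(1-p)>1$ and $q'=qs/p$, with $p$ so close to $1$ that $q'<2$. Then
\[
(\xi^q\,N\circ T^j)^s=(\xi^{q'}N^p\circ T^j)^p\,(N^2\circ T^j)^{1-p}.
\]
By \eqref{joint} and H\"older's inequality, $\|\xi^q\,N\circ T^j\|_{L^s(\mu)}\leq C(1+|j|)$. Finally
\[
\boN\,\Xi^q\leq\sum_{j\in\Z}\sigma^q1_{\sigma\geq|j|}\sum_{k=1}^\sigma(\xi^q\,N\circ T^j)\circ T^k\circ\pi.
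\]
By (Y1), (Y2) and H\"older's inequality, the integral of the $j$-th term is exponentially small in $|j|$. As $\phi\leq\Xi+2\boN$ and $\boN\in L^{1+q}$, we get $\int\boN\phi^q\dd\nu<\infty$.

\subsection{Comparison with a perpetuity}

Let $V_1,V_2,\dots$ be independent copies of $V$. Put
\[
Y_K=\sum_{k=1}^K\frac1{V_1\cdots V_k},\qquad Y=\lim_{K\to\infty}Y_K,\qquad\Sigma_K=\sum_{k=1}^K\xi\circ T^k.
\]
By \eqref{V}, $Y_K\to Y$ exponentially fast in $L^q$, and
\begin{equation}\label{EY}
1+2EY=\frac{4+3\log3}{4-3\log3}.
\end{equation}
For $A\geq0$, let $\boH_A$ be the set of $C^1$ functions $h:[0,\infty)\to\mathbb C$ with $|h'(y)|\leq A+y^{q-1}$.

\begin{lem}\label{compare}
If a beam $W$ is a full graph of level $x\geq x_*$, then for $h\in\boH_A$ and $K\geq0$,
\[
\bigl|E_Wh(\Sigma_K)-Eh(xY_K)\bigr|\leq C\bigl(K^2A+K^3x^{q-1}\bigr).
\]
\end{lem}

\begin{proof}
We prove by induction a bound $C_KA+C_K'x^{q-1}$, valid for all $W$, $A$ and $h$, starting from $C_0=C_0'=0$. We may assume that $h(0)=0$, so that $|h(y)|\leq Ay+y^q$.

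We have $h(\Sigma_K)=v\circ T$ with $v=h(\xi+\Sigma_{K-1})$. By Lemma~\ref{apriori}, $E_{W'}|v|\leq C(KAx+K^2x^q)$ for each piece $W'$ of $TW$. On $W_i$ we have $\xi=x_i+O(1)$, and replacing $\xi$ by $x_i$ changes $E_{W_i}v$ by $O(A+Kx^{q-1})$. Hence Lemma~\ref{step} gives
\begin{equation}\label{true}
E_Wh(\Sigma_K)=\sum_ip_iE_{W_i}h(x_i+\Sigma_{K-1})+O(KA+K^2x^{q-1}).
\end{equation}

On the other side, $Eh(xY_K)=E\tilde h(x/V)$, where $\tilde h(y)=Eh(y+yY_{K-1})$. Since $Y\in L^q$, we have $|\tilde h'(y)|\leq C(A+y^{q-1})$. So Lemma~\ref{step} also gives
\begin{equation}\label{model}
Eh(xY_K)=\sum_ip_iEh(x_i+x_iY_{K-1})+O(A+x^{q-1}).
\end{equation}

The function $h(x_i+\cdot)$ lies in $\boH_{A+x_i^{q-1}}$. If $x_i\geq x_*$, the $i$-th expectations in \eqref{true} and \eqref{model} therefore differ by at most $C_{K-1}A+(C_{K-1}+C'_{K-1})x_i^{q-1}$. If $x_i<x_*$, both are $O(KA+K^2)$ by Lemma~\ref{apriori}. By \eqref{V}, $\sum p_ix_i^{q-1}\leq x^{q-1}$ when $x_*$ is large. We can thus take
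\[
C_K=C_{K-1}+CK,\qquad C_K'=C'_{K-1}+C_{K-1}+CK^2.\qedhere
\]
\end{proof}

Let $\Delta=\{(\omega,k):1\leq k\leq\sigma(\omega)\}$, with the probability $\bar\mu=\nu\times\text{counting}/\bar\sigma$. The map $(\omega,k)\mapsto T^k\pi\omega$ sends $\bar\mu$ to $\mu$, and we use it to regard $\xi$ and $\Sigma_K$ as functions on $\Delta$. Let $H(\omega,k)=\sum_{k<j\leq\sigma}\xi_j(\omega)$, and define
\[
D_h(x)=E_{\bar\mu}\bigl(h(H)\mid\xi=x\bigr)-Eh(xY).
\]
Put $\Delta_0=\{\xi<2\}$, and $\Delta_m=\{2^m\leq\xi<2^{m+1}\}$ for $m\geq1$.

\begin{lem}\label{shell}
For $h\in\boH_A$ and $m\geq0$,
\[
\int_{\Delta_m}|D_h(\xi)|\dd\bar\mu\leq C(m+1)^3\,4^{-m}\bigl(A+2^{m(q-1)}\bigr).
\]
\end{lem}

\begin{proof}
Assume that $h(0)=0$. By \eqref{moments}, $H\in L^s(\bar\mu)$ for all $s<2$. This settles bounded $m$. Let $m$ be large, and let $K=K_0m$ for a large integer $K_0$. Then replacing $Y$ by $Y_K$ produces an acceptable error. By Lemma~\ref{compare} on the curves $\{\xi=x\}$, and $\bar\mu(\Delta_m)\leq C4^{-m}$, it remains to bound $\int_{\Delta_m}|h(\Sigma_K)-h(H)|\dd\bar\mu$.

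The set $\{\sigma>K\}$ has $\bar\mu$-measure exponentially small in $K$. The functions $H$ and $\Sigma_K/K$ are bounded in $L^s$ for $q<s<2$. By H\"older's inequality, this set contributes $O((A+1)4^{-m})$ if $K_0$ is large.

On $\{\sigma\leq K\}$, the additional terms of $\Sigma_K$ belong to later columns. Hence
\[
0\leq\Sigma_K-H\leq H':=C\sum_{j=1}^K\phi\circ F^j,\qquad
|h(\Sigma_K)-h(H)|\leq H'\,(A+\Sigma_K^{q-1}).
\]
By (Y4), $\xi$ varies by at most $2$ on each set $[a]\times\{k\}$. The sets of this form which meet $\Delta_m$ thus have total measure $O(4^{-m})$. By \eqref{psimix}, $\int_{\Delta_m}(H')^q\dd\bar\mu\leq CK^q4^{-m}$. By Lemma~\ref{apriori}, $\int_{\Delta_m}\Sigma_K^q\dd\bar\mu\leq CK^q2^{mq}4^{-m}$. H\"older's inequality completes the proof.
\end{proof}

\subsection{Exact asymptotics}

We now prove the expansion in Proposition~\ref{integral}. Telescoping along each column,
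\[
\frac1{\bar\sigma}\int\psi(t\Xi)\dd\nu=\int\bigl[\psi(t\xi+tH)-\psi(tH)\bigr]\dd\bar\mu.
\]
The integrand equals $\psi(t\xi)+(e^{it\xi}-1)\bigl(itH+\psi(tH)\bigr)$. We replace $H$ by $\xi Y$, with $Y$ independent of $\xi$. The error is
\[
it\int(e^{it\xi}-1)D_{\rm id}(\xi)\dd\bar\mu+\int(e^{it\xi}-1)D_{\psi(t\cdot)}(\xi)\dd\bar\mu.
\]

The function $\psi(t\,\cdot)/(2|t|^q)$ lies in $\boH_0$. By Lemma~\ref{shell}, the second integral is at most
\[
C|t|^{1+q}\sum_m(m+1)^3\,2^{m(q-2)}=O(|t|^{1+q}).
\]
Next apply Lemma~\ref{shell} to $h(y)=Ay$, and let $A\to\infty$. This gives $\int_{\Delta_m}|D_{\rm id}(\xi)|\dd\bar\mu\leq C(m+1)^34^{-m}$. So $(1+\xi^q)D_{\rm id}(\xi)$ is integrable, and the first term equals $-t^2\int\xi D_{\rm id}(\xi)\dd\bar\mu+O(|t|^{1+q})$. Its coefficient is real.

After the replacement, we are left with $E[J(t+tY)-J(tY)]$, where $J(t)=\int\psi(t\xi)\dd\mu$. By \eqref{lawxi}, the law of $\xi$ differs from $\frac{\ell^2}4x^{-3}1_{x>1}\dd x$ by a signed measure with a finite third absolute moment. So \eqref{Psi} gives, for a real number $c_3$,
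\[
J'(t)=\frac{\ell^2}4\,t\log(-it)+c_3t+O(|t|^q).
\]
This holds on all of $\R$, since $J'$ is bounded. As $Y\in L^q$, we get, for a real number $c_4$,
\[
E[J(t+tY)-J(tY)]=t\,E\int_Y^{1+Y}J'(ty)\dd y=\frac{\ell^2}8(1+2EY)\,t^2\log(-it)+c_4t^2+O(|t|^{1+q}).
\]
It remains to use \eqref{EY} and $\bar\sigma/\bar\phi=2/(\pi+\ell)$. The coefficient of $t^2$ is determined by the expansion, so it does not depend on $q$. \qed

\section{Proofs of the main theorems}

\subsection{Proof of the estimate in Theorem~\ref{main}}

Let $\chi(y)=\psi(y)+y^2/2$. Then
\[
\psi(tg)-\psi(tI\Xi)=-\frac{t^2}2(g^2-I^2\Xi^2)+\chi(tg)-\chi(tI\Xi).
\]
Let $0<\delta<\alpha/2$. We have $R\leq\boN+C\sigma\phi^{1-\alpha}$. So Proposition~\ref{integral} and \eqref{moments} give $\int R\phi^{1+2\delta}\dd\nu<\infty$. By \eqref{gXi}, $g^2-I^2\Xi^2$ is therefore integrable.

Now apply Proposition~\ref{integral} at the point $It$. All the coefficients of $t^2$ that we have met are real, so their sum can be matched by the term $c\log\kappa$ in \eqref{Psi}. Thus there is $\kappa>0$ such that, for all $q<2$,
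\begin{equation}\label{remainder}
\Lambda(t)-\Psi(t)=\frac1{\bar\phi}\int\bigl[\chi(tg)-\chi(tI\Xi)\bigr]\dd\nu+O(|t|^{1+q}).
\end{equation}
Since $|\chi'(y)|=|\psi(y)|\leq C|y|^{1+2\delta}$, the integrand is $O(|t|^{2+2\delta}R\phi^{1+2\delta})$. Hence
\begin{equation}\label{LambdaPsi}
\Lambda(t)=\Psi(t)+O(|t|^{2+2\delta}).
\end{equation}
In particular $\Lambda(t)\sim-ct^2\log(1/|t|)$, and Theorem~\ref{tower} applies with $c_1=1$. Taking $\epsilon$ and $t_0$ small, we get
\begin{equation}\label{chf}
\Bigl|\int e^{itS_nf}\dd\mu_0-e^{n\Psi(t)}\Bigr|\leq C\bigl(|t|^{2\delta}+n|t|^{2+2\delta}\bigr)e^{-nt^2}+Cn^{-0.55}\qquad(|t|\leq t_0).
\end{equation}
The left side is also $O(n|t|)$, and we use this bound for $|t|\leq n^{-2}$. As $\int_{-t_0}^{t_0}|e^{n\Psi}|\leq Cn^{-1/2}$, inequality \eqref{esseen} yields \eqref{maineq}. In the same way,
\begin{equation}\label{induced}
\sup_x\bigl|\nu(U_n\leq x)-P(Z_{n\bar\phi}\leq x)\bigr|=O(n^{-\delta}).
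\end{equation}

\begin{rmq}
If $I=0$, the same computation gives $\Lambda(t)=-vt^2/2+O(|t|^{2+2\delta})$, where $v=(\int g^2\dd\nu+2\Gamma)/\bar\phi$. When $v>0$, the usual central limit theorem of \cite{BG06} therefore holds with rate $O(n^{-\delta})$ for every $\delta<\alpha/2$.
\end{rmq}

\subsection{Optimality of the exponent}

For $\alpha=1$, let $f$ be the centered indicator function of the segments. Then $S_nf$ takes its values in a translate of $\Z$. By the central limit theorem, it has an atom of mass at least $1/(Cb_n)$. The only atom of $Z_n$ is exponentially small, so \eqref{maineq} fails for $\delta>1/2$.

For $\alpha<1$, let $f=I-|\theta|^\alpha$ with $I=\int|\theta|^\alpha\dd\mu_0$. A crossing with parameter $\xi$ contributes $I\xi-(\ell/2)^\alpha\xi^{1-\alpha}+O(1)$ to the Birkhoff sum. Hence $g=I\Xi-R'+O(\boN)$, where
\[
R'=\sum_{k=1}^\sigma\min\bigl((\ell/2)^\alpha\xi_k^{1-\alpha},\,I\xi_k/2\bigr)\in[0,I\Xi/2].
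\]
Since $\int\boN\phi^q\dd\nu<\infty$, formula \eqref{remainder} remains valid with $I\Xi-R'$ in place of $g$.

The function $\Re\chi$ increases on $[0,\infty)$, and its derivative $y-\sin y$ exceeds $1/10$ for $y\geq1$. Let $t>0$ be small. On the set $A_t=\{\max_{1\leq k\leq\sigma}\xi_k\geq2/(It)\}$, we have $t(I\Xi-R')\geq1$ and $tR'\geq t^\alpha/C$. By (Y2), $\int_{A_t}\sigma\dd\nu\geq t^2/C$, and H\"older's inequality then gives $\nu(A_t)\geq t^{2+o(1)}$. Therefore
\[
\Re\bigl(\Lambda(t)-\Psi(t)\bigr)\leq-t^{2+\alpha+o(1)}.
\]
By Theorem~\ref{tower} and \eqref{LambdaPsi}, uniformly for $t\in[1/b_n,2/b_n]$,
\begin{equation}\label{ratio}
e^{-n\Psi(t)}\int e^{itS_nf}\dd\mu_0-1=n\bigl(\Lambda(t)-\Psi(t)\bigr)+O\bigl(n^{-\alpha+o(1)}+n^{-1/2+o(1)}\bigr).
\end{equation}
The real part of this quantity is at most $-n^{-\alpha/2-o(1)}$.

Let $w$ be a smooth probability density supported in $[1,2]$, and put
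\[
h_n(x)=\int w(y)\,e^{-n\Psi(y/b_n)}e^{ixy/b_n}\dd y.
\]
Integrating \eqref{ratio} gives $|\int h_n(S_nf)\dd\mu_0-Eh_n(Z_n)|\geq n^{-\alpha/2-o(1)}$. The functions $n\Psi(\cdot/b_n)$ are bounded in $C^2[1,2]$, so the total variation of $h_n$ is bounded. An integration by parts shows that the left side of \eqref{maineq} is at least $n^{-\alpha/2-o(1)}$. This completes the proof of Theorem~\ref{main}. \qed

\subsection{Proof of Proposition~\ref{local}}

For $|t|\leq n^{-1/4}$ and large $n$, we have $n\Re\Psi(t)\leq-b_n^2t^2/5$. For $n^{-1/4}\leq|t|\leq t_0$, we have $n\Re\Psi(t)\leq-\sqrt n$. So \eqref{chf} and dominated convergence give
\[
\int_{-t_0}^{t_0}\Bigl|\int e^{itS_nf}\dd\mu_0-e^{-b_n^2t^2/2}\Bigr|\dd t=o(1/b_n).
\]
The indicator of $[x,x+h_n]$ has a majorant and a minorant at distance $O(1)$ in $L^1$, whose Fourier transforms are supported in $[-t_0,t_0]$. These are Selberg's functions \cite{Vaa85}. Their transforms are $O(h_n)$. By Fourier inversion, their integrals against the law of $S_nf$ and against the centered Gaussian law of variance $b_n^2$ differ by $o(h_n/b_n)$. The Gaussian integrals equal $(h_n/b_n)(\Phi'(x/b_n)+o(1))$, uniformly in $x$. \qed

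\subsection{Proof of Theorem~\ref{asip}}

We couple long blocks, following the method of Berkes and Philipp \cite{BP79}. Inside a block, we use the fact that all the large increments are positive.

Let $\omega$ have law $\phi\nu/\bar\phi$, and let $i$ be uniform in $\{0,\dots,\phi(\omega)-1\}$. Then $x=T_0^i\pi\omega$ has law $\mu_0$. This change of measure affects neither almost sure statements, nor conditional laws given a past that includes $\omega_0$.

Let $D$ be a large integer, and put
\[
k_j=j^D,\qquad m_j=k_{j+1}-k_j,\qquad s_j=\bar\phi k_j,\qquad y_j=m_j^{1/2}j^{1/4}.
\]
When working in block $j$ we write $m=m_j$ and $r=\lceil\log^2m\rceil$. Let $g^{(r)}$ be obtained from $g$ by freezing the coordinates outside $[-r,r]$, so that $|g^{(r)}-g|\leq C\rho^r\phi$. Removing the jumps of $Z$ larger than $y$ and using Kolmogorov's inequality, we get, for $s,y\geq2$,
\begin{equation}\label{Ztail}
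P\Bigl(\sup_{s'\leq s}|Z_{s'}|>y\Bigr)\leq\frac{Cs\log y}{y^2},\qquad E|Z_s|\leq C\sqrt{s\log s}.
\end{equation}

\begin{lem}\label{coupling}
If $D$ is large, one can construct $Z$ so that $U_{k_j}-Z_{s_j}=O(\sqrt{m_j})$ almost surely.
\end{lem}

\begin{proof}
Let $U_j'$ be the sum of $g^{(r)}\circ F^k$ over $k_j+2r\leq k<k_{j+1}-r$. It depends only on the coordinates in $[k_j+r,k_{j+1})$. It differs from $U_{k_{j+1}}-U_{k_j}$ by $O(r)$ in $L^1(\nu)$, and hence almost surely by $O(j^2)$.

Let $G_j$ be the distribution function of $Z_{\bar\phi m}$. By the bound following \eqref{esseen}, it gives mass $O(m^{-1/4})$ to intervals of length $m^{1/4}$. Combine this with \eqref{induced}, Markov's inequality and \eqref{psimix}. It follows that the conditional distribution function of $U_j'$, given the coordinates below $k_j$, is uniformly within $Cm^{-\alpha/5}$ of $G_j$. For large $D$ this is at most $\epsilon_j=Cj^{-6}$.

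Apply this conditional distribution function to $U_j'$, with independent randomization at the atoms. We obtain independent uniform variables $\zeta_j$. The variables $Z_j'=G_j^{-1}(\zeta_j)$ are independent with laws $G_j$. On an extension of the space, they are therefore the increments $Z_{s_{j+1}}-Z_{s_j}$ of a copy of $Z$.

Almost surely, $\zeta_j\in[j^{-2},1-j^{-2}]$ for large $j$. In this case both $U_j'$ and $Z_j'$ lie between $G_j^{-1}(\zeta_j-2\epsilon_j)$ and $G_j^{-1}(\zeta_j+2\epsilon_j)$. These quantiles are $O(j^2\sqrt{m\log m})$, by \eqref{Ztail}. Since $G_j^{-1}$ is monotone, integrating over $\zeta_j$ gives
\[
E\bigl(|U_j'-Z_j'|\,;\,j^{-2}\leq\zeta_j\leq1-j^{-2}\bigr)\leq C\epsilon_jj^2\sqrt{m\log m}.
\]
Hence $\sum_j|U_j'-Z_j'|/\sqrt{m_j}<\infty$ almost surely, and the lemma follows.
\end{proof}

\begin{lem}\label{monotone}
Let $D$ be large. Almost surely, for all large $j$ and all $k_j\leq k\leq k'\leq k_{j+1}$,
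\[
R\circ F^k\leq y_j,\qquad U_{k'}-U_k\geq-y_j,\qquad\Bigl|\sum_{l<k_j}\phi\circ F^l-s_j\Bigr|\leq m_j.
\]
\end{lem}

\begin{proof}
We have $R\in L^s$ for some $s>2$. So $R\circ F^k\leq k^{1/s}$ eventually, and this is $o(\sqrt m)$ in block $j$ if $D$ is large. This proves the first inequality. By \eqref{gXi} and $I>0$, it also gives $g\circ F^k\geq-\sqrt m$ in the block.

Let $\check g=\max(-\sqrt m,\min(g^{(r)},\sqrt m))$. Then $g\circ F^k\geq(\check g-C\rho^r\phi)\circ F^k$ in the block. The sum of the terms $\rho^r\phi\circ F^k$ tends to $0$, by the ergodic theorem. Put $\epsilon=1/(8D)$. By \eqref{moments}, $|\int\check g\dd\nu|\leq Cm^{-1/2+\epsilon}$ and $\int\check g^2\dd\nu\leq Cm^\epsilon$.

Split the block into residue classes modulo $3r+1$. By \eqref{psimix}, the joint law of the variables $\check g\circ F^k$ in one class has density at most $(1+C\rho^r)^m\leq2$ with respect to the product of its marginals. By Bernstein's inequality, a sum of consecutive variables of one class deviates from its mean by more than $m^{1/2+\epsilon}$ with probability at most $4\exp(-m^\epsilon/C)$. We have $rm^{1/2+\epsilon}=o(y_j)$. So a union bound and the Borel--Cantelli lemma give the second inequality.

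Finally, truncate $\phi\in L^{3/2}$ at $k^{2/3}$ and bound the variance by \eqref{psimix}. This gives $\|\sum_{l<k}\phi\circ F^l-k\bar\phi\|_{L^1}\leq Ck^{2/3}$. The series $\sum_jk_j^{2/3}/m_j$ converges for large $D$, and the third inequality follows.
\end{proof}

Let $n$ be large. Suppose that at time $n+i$ the orbit of $\omega$ is in its $k$-th column, with $k_j\leq k<k_{j+1}$. Then $S_nf(x)=U_k+O(\phi\circ F^k)+O(1)$. By the second inequality of Lemma~\ref{monotone}, every increment of $U$ inside the block lies between $-y_j$ and $U_{k_{j+1}}-U_{k_j}+2y_j$. Also $\phi\leq C(|g|+R)$, by \eqref{gXi}. With Lemma~\ref{coupling}, we obtain
\[
|S_nf(x)-Z_{s_j}|=O\bigl(y_j+|Z_{s_{j+1}}-Z_{s_j}|\bigr).
\]
Put $\eta=1/(4D)$. Then $y_j=O(n^{1/2-\eta})$. By the third inequality of Lemma~\ref{monotone}, $s_j$ and $s_{j+1}$ are within $O(m_j)=O(n^{1-4\eta})$ of $n$. This proves the first assertion of the theorem.

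By \eqref{Ztail}, the supremum in the theorem exceeds $n^{1/2-\eta}$ with probability $O(n^{-\eta}\log n)$. The second assertion follows from Markov's inequality and the Borel--Cantelli lemma, applied to the number of such $n$ in each dyadic interval. \qed

\subsection{Proof of Theorem~\ref{lil}}

We use the notation $a_s$ and $b_s$ for real $s$. By \eqref{riemann}, a partial sum of $f$ along a column is at least $-CR$ whenever it stops on a semicircle. If $f(r,0)\geq0$ on the segments, then $f\geq-C\xi^{-\alpha}$ during a crossing with parameter $\xi$, and the same bound holds for all partial sums.

By Lemmas~\ref{coupling} and~\ref{monotone}, at such times in block $j$ we have $S_nf\geq Z_{s_j}-O(y_j)$. At the beginning of the block, the particle is on a semicircle and $S_nf=Z_{s_j}+O(y_j)$. So it suffices to show that $Z_{s_j}/a_{s_j}$ has lower limit $-1$ and upper limit $+\infty$.

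As $v\downarrow0$, we have $\log Ee^{-vZ_s}=(c+o(1))\,s\,v^2\log(1/v)$. For $v=ya_s/b_s^2$ with $y>0$ fixed, this equals $(y^2+o(1))\log\log s$. Doob's inequality and the G\"artner--Ellis lower bound then give, for fixed $y>0$,
\[
P\Bigl(\inf_{s'\leq s}Z_{s'}\leq-ya_s\Bigr)\leq(\log s)^{-y^2+o(1)},\qquad
P(Z_s\leq-ya_s)\geq(\log s)^{-y^2+o(1)}.
\]
The first bound, along geometric sequences, shows that $\liminf Z_s/a_s\geq-1$.

Let $t_l$ be the point $s_j$ nearest to $\exp(l^{1+\epsilon})$. If $(1+\epsilon)y^2<1$, the second bound shows that the independent events $\{Z_{t_l}-Z_{t_{l-1}}\leq-ya_{t_l}\}$ occur infinitely often. By \eqref{Ztail}, $Z_{t_{l-1}}=o(a_{t_l})$ almost surely. So the lower limit is $-1$.

Finally, fix $A>0$. Considering a single jump larger than $2Aa_{s_j}$, we see that for large $j$
\[
P(Z_j'>Aa_{s_j})\geq\frac{m_j}{CA^2a_{s_j}^2}\geq\frac1{CA^2\,j\log j\log\log j}.
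\]
These events are independent, so they occur infinitely often. Since $Z_{s_j}\geq-2a_{s_j}$ eventually, the upper limit is at least $A-2$. As $A$ is arbitrary, it is infinite. \qed

\end{document}
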